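\documentclass[11pt,reqno,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}
\usepackage{enumitem,parskip,tikz,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem*{definition*}{Definition}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\title{Balancing connected colourings of digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We show that a digraph with $2k-1$ arc-disjoint spanning arborescences from a common root has a $k$-colouring of its arcs in which every colour contains a spanning arborescence and the colour-degrees at each vertex differ by at most $k(2k-1)$. With $2k-2$ arborescences no bound holds. The case $k=2$ answers a question of Illingworth, Powierski, Scott and Tamitegama with the optimal number of arborescences. We also obtain balanced decompositions of highly connected digraphs into strongly connected spanning subdigraphs, and we answer a question of H\"orsch by showing that his balancing theorem fails for infinite graphs.
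\end{abstract}

\section{Introduction}

The graphs with $k$ edge-disjoint spanning trees were characterised by Tutte~\cite{tutte} and Nash-Williams~\cite{nw}, and the digraphs with $k$ arc-disjoint spanning arborescences by Edmonds~\cite{edmonds}. Neither theorem says how evenly the trees can share the edges at a vertex. Kriesell~\cite{kriesell} conjectured that, for graphs, a nearly even share requires no extra hypothesis. This was confirmed by H\"orsch.

\begin{theorem}[H\"orsch~\cite{horsch}]\label{thm:horsch}
A finite graph that is the union of $k\geq2$ edge-disjoint spanning trees can be decomposed into $k$ spanning trees whose degrees at each vertex differ by $O(\log k)$.
\end{theorem}

For $k=2$, where the graph is called a \emph{double tree}, H\"orsch's bound was five. Illingworth, Powierski, Scott and Tamitegama~\cite{ipst} lowered it to four. They also found that the directed analogue of Theorem~\ref{thm:horsch} is false: a union of two arborescences may have a unique decomposition, and a very unbalanced one. This led them to ask whether spare arborescences help.

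\begin{question}[\cite{ipst}]\label{qu:ipst}
Do there exist $c$ and $t$ such that every union of $t$ arc-disjoint spanning arborescences with a common root has a blue/red colouring in which each colour contains a spanning arborescence, and the two out-degrees of each vertex differ by at most $c$?
\end{question}

Our main result determines exactly how many arborescences are needed, for any number of colours. Call a colouring of the arcs \emph{rooted} if each colour contains a spanning arborescence from the given root. Call it \emph{$c$-balanced} if, at each vertex, the out-degrees in any two colours differ by at most $c$, and so do the in-degrees.

\begin{theorem}\label{thm:main}
Let $k\geq2$. Every digraph containing $2k-1$ arc-disjoint spanning arborescences with a common root has a $k(2k-1)$-balanced rooted $k$-colouring.
\end{theorem}

\begin{theorem}\label{thm:lower}
For all $k\geq2$ and $c$, there is a union of $2k-2$ arc-disjoint spanning arborescences with a common root such that, in every rooted $k$-colouring, some vertex has out-degrees in two colours differing by more than $c$.
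\end{theorem}

Thus Question~\ref{qu:ipst} has a positive answer with $t=3$ and $c=6$. For large $k$, raising the number of arborescences by a constant factor makes the imbalance much smaller.

\begin{theorem}\label{thm:many}
For every $\varepsilon>0$ there is $C$ such that, for all $k\geq2$, every digraph containing $Ck$ arc-disjoint spanning arborescences with a common root has a $Ck^{\varepsilon}$-balanced rooted $k$-colouring.
\end{theorem}

The same question was raised in~\cite{ipst} for \emph{strong} colourings, in which each colour is spanning and strongly connected. Even without any balance, it was only recently shown, by Bang-Jensen, Jian, Lu and Wang~\cite{bjlw}, that high arc-connectivity forces a strong colouring. Combining their theorem with ours gives the following.

\begin{theorem}\label{thm:strong}
Let $k\geq2$.
\begin{enumerate}[noitemsep,label=\textnormal{(\roman*)}]
\item Every $(6k-3)$-arc-strong digraph has a $2k^2$-balanced strong $k$-colouring.
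\item For every $\varepsilon>0$ there is $C=C(\varepsilon)$ such that every $Ck$-arc-strong digraph has a $Ck^\varepsilon$-balanced strong $k$-colouring.
\item There is $\lambda=k\cdot2^{O(\sqrt{\log k})}$ such that every $\lambda$-arc-strong digraph has a strong $k$-colouring in which the out-degrees of each vertex differ by at most one.
\end{enumerate}
\end{theorem}

H\"orsch also asked whether his theorem has an infinite version. It was shown in~\cite{ipst} that a countable double tree has a blue/red colouring with degree differences at most four in which both colours are \emph{semiconnected}, that is, meet every finite cut. We show that this weakening of connectedness cannot be avoided.

\begin{theorem}\label{thm:infinite}
There is a locally finite planar double tree such that, whenever its edges are split into two connected spanning subgraphs, the differences between their degrees are unbounded.
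\end{theorem}

The closest earlier work on digraphs concerns one subdigraph of small out-degree. Bang-Jensen, Thomass\'e and Yeo~\cite{bty} found an arborescence of small out-degree in any highly connected digraph. Bansal, Khandekar and Nagarajan~\cite{bkn} treated rooted $k$-connected subdigraphs by iterative rounding. From their results one can deduce that a number of arborescences quadratic in $k$ suffices to balance the out-degrees, even to within an absolute constant. The existence of \emph{some} $t$ in Question~\ref{qu:ipst} is therefore implicit in their work; what is new here is the linear, and exact, threshold. Our construction for Theorem~\ref{thm:lower} is modelled on an integrality gap example of theirs.

We prove Theorem~\ref{thm:main} in Section~\ref{sec:main} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}. Section~\ref{sec:many} iterates the main lemma to give Theorem~\ref{thm:many}. Strongly connected digraphs are treated in Section~\ref{sec:strong} and infinite graphs in Section~\ref{sec:infinite}. Section~\ref{sec:conc} lists what remains open.

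\subsection{Notation}

Digraphs are finite and may have parallel arcs, but no loops. An arc $uv$ has \emph{tail} $u$ and \emph{head} $v$. We write $d^+_D(v)$ and $d^-_D(v)$ for the out- and in-degree of $v$ in $D$. A digraph is \emph{$t$-arc-strong} if at least $t$ arcs enter each non-empty proper subset of its vertices.

The root is always called $r$. An \emph{arborescence} is a spanning tree directed away from $r$, and an \emph{in-arborescence} is one directed towards $r$. A \emph{$t$-arborescence} is a union of $t$ arc-disjoint arborescences. By Edmonds' theorem~\cite{edmonds}, $D$ is a $t$-arborescence if and only if $d^-(r)=0$, all other in-degrees equal $t$, and at least $t$ arcs enter each non-empty set of vertices not containing $r$.

An edge-colouring of a graph is \emph{equitable} if the colour-degrees at each vertex differ by at most one. Every bipartite multigraph has an equitable $k$-edge-colouring for every $k$, by a theorem of de Werra~\cite{dewerra}. Splitting each vertex into a tail copy and a head copy, we see that every digraph has a $1$-balanced $k$-colouring.

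\section{Balancing arborescences}\label{sec:main}

Throughout this section, fix integers $k\geq2$ and $t\geq2k-1$, and put
\[
\sigma=\frac{t(t-k+1)}{t-2k+2}.
\]
Note that $\sigma>t$. A vertex of a digraph is \emph{small} if its out-degree is less than $\sigma$, and \emph{big} otherwise.

As in~\cite{kriesell,horsch,ipst}, we use reductions and discharging. However, we do not carry a balanced colouring through the induction. We show that, once a bounded number of arcs out of each vertex are set aside, the others may be coloured almost at will.

\begin{definition*}
A \emph{scheme} for a $t$-arborescence $D$ is a set $S$ of arcs, together with a partition of the remaining arcs into \emph{bundles} of size at most $k$, such that
\begin{enumerate}[noitemsep,label=(S\arabic*)]
\item each vertex is the tail of fewer than $\sigma$ arcs of $S$;
\item every arc with a small tail is in $S$;
\item every $k$-colouring of the arcs outside $S$ that repeats no colour within a bundle extends to a rooted $k$-colouring of $D$.
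\end{enumerate}
\end{definition*}

\begin{lemma}\label{lem:scheme}
Every $t$-arborescence has a scheme.
\end{lemma}

Suppose not. In Sections~\ref{sub:red}--\ref{sub:dis}, $D$ is a counterexample with the least number $n$ of vertices. Clearly $n\geq2$.

\subsection{The standard reduction}\label{sub:red}

To \emph{split off} two arcs $uv$ and $vw$ is to replace them by a new arc $uw$. We use Mader's directed splitting theorem.

\begin{lemma}[Mader~\cite{mader}]\label{lem:mader}
Let $v$ be a vertex of a digraph $H$ with $d^+(v)=d^-(v)$. Suppose that $H$ has $t$ arc-disjoint directed paths from $x$ to $y$ for all distinct $x,y\neq v$. Then the arcs into $v$ can be paired with the arcs out of $v$ so that splitting off all pairs, and deleting $v$ and any loops, leaves a $t$-arc-strong digraph.
\end{lemma}

\begin{lemma}\label{lem:split}
Let $v\neq r$ be a vertex of $D$ with $d^+(v)\leq t$. The arcs out of $v$ can be paired with distinct arcs into $v$ so that splitting off these pairs and deleting $v$ leaves a $t$-arborescence $D'$.
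\end{lemma}

\begin{proof}
Add $t-d^+(v)$ arcs from $v$ to $r$, and $t$ arcs from every other non-root vertex to $r$. Let $x,y\neq v$, and let $X$ contain $y$ but not $x$. If $r\notin X$, then at least $t$ arcs of $D$ enter $X$. If $r\in X$, then the $t$ new arcs $xr$ do. By Menger's theorem we may apply Lemma~\ref{lem:mader}.

After the splitting, each vertex other than $r$ and $v$ is the head of exactly $t$ arcs. None of these is a loop, as the resulting digraph is $t$-arc-strong. Now delete all arcs with head $r$. This leaves a $t$-arborescence of the required form.
\end{proof}

We call this the \emph{standard reduction} at $v$. The $t-d^+(v)$ unpaired arcs into $v$ are called \emph{spare}. We identify each new arc $uw$ of $D'$ with the arc $uv$ from which it was made. This identification preserves tails. The arcs of $D$ are then the arcs of $D'$, the spare arcs and the arcs out of $v$.

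By minimality, $D'$ has a scheme, with set $S'$ say. Let $S$ consist of $S'$ and all arcs whose tails are small in $D$. Then $S$ satisfies (S2). It also satisfies (S1): a small vertex has fewer than $\sigma$ out-arcs in all, and at a big vertex $S$ agrees with $S'$. A vertex other than $v$ that is small in $D$ is small in $D'$, so $S$ and $S'$ contain the same arcs of $D'$. As $v$ is small, its out-arcs lie in $S$. We keep the bundles of $D'$, so that only the spare arcs with big tails remain to be bundled.

Suppose that this has been done, and that we are given a colouring as in (S3). Extend it to a rooted colouring of $D'$, and give each arc out of $v$ the colour of the arc paired with it. We call this the \emph{standard reconstruction}. Every monochromatic path of $D'$ becomes a monochromatic walk in $D$. Hence, for each colour $i$, we may fix a tree $T_i$ of colour $i$ in $D$ that is directed away from $r$, uses no spare arc and contains every vertex except possibly $v$. To verify (S3), it remains to reach $v$ in every colour, choosing or changing colours only on arcs of $S$.

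\subsection{Vertices of low out-degree}

\begin{lemma}\label{lem:low}
Every vertex $v\neq r$ of $D$ has $d^+(v)\geq t-k+1$.
\end{lemma}

\begin{proof}
Otherwise the standard reduction at $v$ leaves at least $k$ spare arcs. Let $B$ be a set of $k$ of them. Make $B\setminus S$ a bundle, if it is non-empty, and put every other spare arc outside $S$ in a bundle by itself.

Given a colouring as in (S3), perform the standard reconstruction. The arcs of $B\setminus S$ have distinct colours, so we can colour $B\cap S$ in such a way that all $k$ colours appear on $B$. The tails of these arcs lie in every $T_i$, so $v$ is reached in every colour. Colour any remaining arcs arbitrarily. Thus $D$ has a scheme, a contradiction.
\end{proof}

\begin{lemma}\label{lem:bigtails}
If $v\neq r$ and $d^+(v)\leq t$, then at least $t-k+1$ of the arcs into $v$ have big tails.
\end{lemma}

\begin{proof}
Otherwise there is a set $B$ of $k$ arcs into $v$ with small tails. Apply the standard reduction at $v$, and note that $B\subseteq S$. Put every spare arc outside $S$ in a bundle by itself.

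Given a colouring as in (S3), perform the standard reconstruction. Suppose that exactly $j$ of the trees $T_i$ contain $v$. Each of these uses one arc into $v$, and the other trees use none. So at least $k-j$ arcs of $B$ lie in no $T_i$. Colour or recolour $k-j$ of them with the $k-j$ colours whose trees miss $v$. No tree is affected, and $v$ is now reached in every colour. Again $D$ has a scheme, a contradiction.
\end{proof}

\subsection{Discharging}\label{sub:dis}

\begin{proof}[Proof of Lemma~\ref{lem:scheme}]
Give each vertex $v$ of $D$ the charge $d^+(v)$, so that the total charge is $t(n-1)$. Along each arc with a big tail, move charge
\[
\gamma=\frac{k-1}{t-k+1}
\]
from the tail to the head. Since $t\geq2k-1$, we have $\gamma<1$. We claim that every vertex $v$ finishes with charge at least $t$.
\begin{itemize}[noitemsep]
\item If $v$ is big, it keeps at least $(1-\gamma)\sigma=t$.
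\item If $v$ is small and $d^+(v)\geq t$, it loses nothing.
\item If $d^+(v)<t$, then $v$ is small, and $v\neq r$ because each of the $t$ arborescences has an arc out of $r$. By Lemmas~\ref{lem:low} and~\ref{lem:bigtails}, its final charge is at least $(t-k+1)(1+\gamma)=t$.
\end{itemize}
The total charge is therefore at least $tn$, a contradiction.
\end{proof}

\subsection{Colouring the bundles}

\begin{lemma}\label{lem:colour}
Let $H$ be a digraph containing a spanning $t$-arborescence $H_0$. There are a rooted $k$-colouring of $H$ and a set $S$ of arcs such that, at each vertex $v$,
\begin{enumerate}[noitemsep,label=\textnormal{(\roman*)}]
\item fewer than $\sigma$ of the arcs out of $v$ are in $S$;
\item the colour counts on the other arcs out of $v$ differ by at most one;
\item the colour counts on the arcs into $v$ differ by at most $t-k+1$.
\end{enumerate}
\end{lemma}

\begin{proof}
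Take a scheme for $H_0$, with set $S$. Form a bipartite multigraph with a node $v^+$ for each vertex $v$ on one side. On the other side, put a node $v^-$ for each vertex $v$ and a node for each bundle. An arc $uv$ in a bundle gives an edge from $u^+$ to that bundle. An arc $uv$ outside $H_0$ gives an edge $u^+v^-$.

Take an equitable $k$-edge-colouring. Bundles have size at most $k$, so none has a repeated colour. By (S3), we can colour $S$ so that the colouring of $H_0$ is rooted. Now (i) and (ii) hold. If $v\neq r$, each colour appears at least once on the $t$ arcs of $H_0$ into $v$, so the counts on these arcs differ by at most $t-k$. No arc of $H_0$ enters $r$. The arcs outside $H_0$ add at most one to each difference, which gives (iii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Apply Lemma~\ref{lem:colour} with $t=2k-1$, so that $\sigma=k(2k-1)$. The out-degrees at each vertex differ by at most $(\sigma-1)+1=k(2k-1)$, and the in-degrees by at most $k$.
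\end{proof}

\section{The lower bound}\label{sec:lower}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $T$ be the complete $m$-ary tree of depth $k$, directed away from its root $r$. List the other vertices in post-order as $x_1,\dotsc,x_N$. Thus the descendants of any vertex $u\neq r$, including $u$ itself, form an interval that ends at $u$. Let $P$ be the directed path $rx_1\dotsb x_N$. Let $D$ be the union of $k-1$ copies of $T$ and $k-1$ copies of $P$. This is a $(2k-2)$-arborescence. We speak of its \emph{tree arcs} and its \emph{path arcs}.

Fix a rooted $k$-colouring. We claim that there are a non-leaf vertex $u$ and a colour $i$ such that $u$ sends a tree arc of colour $i$ to each of its $m$ children. If not, we can descend $T$ along vertices $r=u_0,u_1,\dotsc,u_k$ so that no tree arc from $u_{i-1}$ to $u_i$ has colour $i$.

For $1\leq i\leq k$, let $X_i$ be the interval of the list from $u_k$ to $u_i$. Each vertex of $X_i$ other than $u_i$ is a proper descendant of $u_i$, and its parent comes later in the list, so its parent lies in $X_i$. Hence the only arcs entering $X_i$ are the tree arcs into $u_i$ and the path arcs into $u_k$. Some arc of colour $i$ enters $X_i$, and it must be a path arc into $u_k$. This holds for all $k$ colours, but there are only $k-1$ such arcs. The claim follows.

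The vertex $u$ has out-degree at most $(k-1)(m+1)$, and at least $m$ of its out-arcs have colour $i$. So one of the other $k-1$ colours appears on at most $m+1-m/(k-1)$ of them. The difference is at least $m/(k-1)-1$, which exceeds $c$ when $m$ is large.
\end{proof}

If we add to each of the $2k-2$ arborescences an arc from every non-root vertex to $r$, then each becomes strongly connected. No new arc enters any $X_i$, and the same argument gives a difference of at least $m/(k-1)-3$. So a union of $2k-2$ arc-disjoint strongly connected spanning digraphs need not have a $c$-balanced strong $k$-colouring either.

\section{Many colours}\label{sec:many}

To prove Theorem~\ref{thm:many}, we apply Lemma~\ref{lem:colour} in several rounds. The arcs set aside in one round are shared out in the later ones.

\begin{lemma}\label{lem:rounds}
Let $m\geq2$ and $s\geq0$ be integers. Every $(3m)^s$-arborescence $D$ contains $m^s$ arc-disjoint arborescences, in each of which every vertex $v$ has out-degree at most
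\[
\frac{d^+_D(v)}{m^s}+4m\cdot3^s.
\]
\end{lemma}

\begin{proof}
We use induction on $s$, the case $s=0$ being trivial. Let $\mu=(3m)^{s-1}$ and $K=m\mu$. Apply Lemma~\ref{lem:colour} with $K$ colours and $t=3K$, so that
\[
\sigma=\frac{3K(2K+1)}{K+2}<6K.
\]
Choose an arborescence in each colour, and group these into $\mu$-arborescences $D_1,\dotsc,D_m$. By parts (i) and (ii) of that lemma,
\[
d^+_{D_j}(v)\leq\mu\Bigl(\frac{d^+_D(v)}{K}+1\Bigr)+6K\leq\frac{d^+_D(v)}{m}+7m\mu.
\]
By induction, each $D_j$ contains $m^{s-1}$ arc-disjoint arborescences in which $v$ has out-degree at most
\[
\frac{d^+_{D_j}(v)}{m^{s-1}}+4m\cdot3^{s-1}\leq\frac{d^+_D(v)}{m^s}+11m\cdot3^{s-1}\leq\frac{d^+_D(v)}{m^s}+4m\cdot3^s.\qedhere
\]
\end{proof}

We colour the leftover arcs by the rounding argument of Beck and Fiala~\cite{bf}. A \emph{fractional $k$-colouring} gives each arc $e$ non-negative weights $x_{e,1},\dotsc,x_{e,k}$ with sum $1$. The out-degree of $v$ in colour $i$ is the sum of $x_{e,i}$ over the arcs $e$ out of $v$, and similarly for the in-degree.

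\begin{lemma}\label{lem:round}
Every fractional $k$-colouring of a digraph can be rounded to a $k$-colouring so that integral weights are unchanged and every in- and out-degree in every colour changes by at most $4$.
\end{lemma}

\begin{proof}
Suppose that $f>0$ weights are non-integral. At most $f/2$ arcs carry such weights. Each weight occurs in two degrees, so at most $2f/5$ degrees involve five or more non-integral weights. Since $f/2+2f/5<f$, we can move the non-integral weights along a line, preserving these degrees and the sum on every arc, until one more weight becomes integral. Repeat. A degree changes only once it involves at most four non-integral weights, so it changes by at most $4$ in total.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Put $s=\lceil1/\varepsilon\rceil$, $m=\lceil(4k)^{1/s}\rceil$, $t=(3m)^s$ and $a=4m\cdot3^s$. Then
\[
t\leq4\cdot6^sk\qquad\text{and}\qquad a\leq32\cdot3^sk^\varepsilon.
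\]
Take $C\geq4\cdot6^s$, so that our digraph contains a spanning $t$-arborescence $D$. Write $d(v)$ for $d^+_D(v)$. By Lemma~\ref{lem:rounds}, $D$ contains arc-disjoint arborescences $T_1,\dotsc,T_k$ with $d^+_{T_i}(v)\leq d(v)/(4k)+a$ for all $v$. Give $T_i$ colour $i$. We colour the other arcs of $D$ out of each vertex $v$ fractionally.

\textit{Case 1.} $d(v)\geq4ka$.

Here $d^+_{T_i}(v)\leq d(v)/(2k)$ for each $i$, so the number $u$ of uncoloured arcs out of $v$ is at least $d(v)/2$. Give each of them weight
\[
\frac{d(v)/k-d^+_{T_i}(v)}{u}
\]
in colour $i$. These weights lie in $[0,2/k]$ and have sum $1$. Now $v$ has out-degree exactly $d(v)/k$ in every colour.

\textit{Case 2.} $d(v)<4ka$.

Give each uncoloured arc out of $v$ weight $1/k$ in every colour. Now $v$ has out-degree at most $2a+4a=6a$ in every colour.

All the new weights are at most $2/k$, so each vertex has in-degree at most $1+2t/k$ in every colour. Round by Lemma~\ref{lem:round}, and give the arcs outside $D$ a $1$-balanced colouring. The result is a rooted colouring that is $c$-balanced for $c=\max\{6a,1+2t/k\}+9$. This is at most $Ck^\varepsilon$ when $C$ is large enough in terms of $\varepsilon$.
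\end{proof}

\section{Strongly connected digraphs}\label{sec:strong}

A spanning subdigraph is strongly connected if it contains an arborescence and an in-arborescence with the same root. We need the following case of~\cite[Theorem~1.3]{bjlw}, which is proved there for digraphs with parallel arcs.

\begin{lemma}[Bang-Jensen, Jian, Lu and Wang~\cite{bjlw}]\label{lem:bjlw}
For any choice of root, a $3t$-arc-strong digraph contains $t$ arborescences and $t$ in-arborescences, all pairwise arc-disjoint.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:strong}]
Let $D$ be the digraph. We may assume that it has at least two vertices.

\textbf{(i)} By Lemma~\ref{lem:bjlw}, we can split $D$ into spanning subdigraphs $D^+$ and $D^-$ containing $2k-1$ arc-disjoint arborescences and $2k-1$ arc-disjoint in-arborescences, respectively. Apply Theorem~\ref{thm:main} to $D^+$ and to the reverse of $D^-$. Together, the two colourings form a strong colouring of $D$. By the proof of Theorem~\ref{thm:main}, the out-degree differences are at most $k(2k-1)$ in $D^+$ and at most $k$ in $D^-$, and the reverse holds for in-degrees. So the colouring is $2k^2$-balanced.

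\textbf{(ii)} Argue in the same way using Theorem~\ref{thm:many}, and multiply its constant by three.

\textbf{(iii)} Put $j=\bigl\lceil\sqrt{\log_2(3k)}\,\bigr\rceil$, $m=2^j$, $s=j+1$, $t=(3m)^s$ and $\lambda=3t$. Then $m^{s-1}\geq3k$ and
\[
\log_2\lambda=j^2+O(j)=\log_2k+O\bigl(\sqrt{\log k}\bigr).
\]
Apply Lemma~\ref{lem:bjlw}, and then apply Lemma~\ref{lem:rounds} to the union of the $t$ arborescences. Pair $k$ of the resulting arborescences with $k$ of the in-arborescences, to obtain arc-disjoint strongly connected spanning subdigraphs $H_1,\dotsc,H_k$.

Let $v$ be a vertex and $d=d^+_D(v)$. Since $d\geq3t$, we have $3^s\leq d/(3m^s)$. An in-arborescence has at most one arc out of $v$, so
\[
d^+_{H_i}(v)\leq\frac{d}{m^s}+5m\cdot3^s\leq\Bigl(1+\frac{5m}{3}\Bigr)\frac{d}{m^s}\leq\frac{3d}{m^{s-1}}\leq\frac dk.
\]
Give $H_i$ colour $i$. At each vertex $v$ we can now colour the remaining out-arcs so that each colour is used $\lfloor d/k\rfloor$ or $\lceil d/k\rceil$ times.
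\end{proof}

If $D$ is given as a union of $4k-2$ arc-disjoint strongly connected spanning digraphs, which is the form of hypothesis proposed in~\cite{ipst}, then the conclusion of (i) holds without any appeal to Lemma~\ref{lem:bjlw}. Indeed, we may take half of these digraphs for $D^+$ and half for $D^-$.

\section{Infinite graphs}\label{sec:infinite}

The construction for Theorem~\ref{thm:infinite} is recursive. A red path between two specified vertices will either force a large imbalance or pass to the next level of the recursion. Being finite, it cannot always do the latter.

Fix $m\geq1$. A \emph{fan} with \emph{terminals} $a$ and $b$ consists of a path $ap_1\dotsb p_mb$, called its \emph{rim}, a \emph{hub} $h$, and further vertices $a',b',q_1,\dotsc,q_m$. Apart from the rim, it has single edges $aa'$, $bb'$ and $hq_i$, and double edges $a'h$, $b'h$ and $p_iq_i$, for $1\leq i\leq m$. Let $F$ be the union of two fans that share only their terminals. Note that each terminal has degree $4$ in $F$ and meets no double edge.

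\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=.9,v/.style={circle,draw,fill=black,inner sep=1.8pt}]
\node[v,label=below:$a$] (a) at (0,0) {};
\node[v,label=below:$b$] (b) at (6,0) {};
\node[v,label=above:$a'$] (aa) at (0,2.4) {};
\node[v,label=above:$b'$] (bb) at (6,2.4) {};
\node[v,label=above:$h$] (h) at (3,2.4) {};
\foreach \i in {1,2,3}{
 \node[v,label=below:$p_{\i}$] (p\i) at (1.5*\i,0) {};
 \node[v,label=left:$q_{\i}$] (q\i) at (1.5*\i,1.1) {};
 \draw[very thick,blue] (q\i)--(h);
 \draw[very thick,red] (p\i) to[bend left=20] (q\i);
 \draw[very thick,blue] (p\i) to[bend right=20] (q\i);}
\draw[very thick,red] (aa)--(a)--(p1)--(p2)--(p3)--(b);
\draw[very thick,blue] (b)--(bb);
\draw[very thick,red] (aa) to[bend left=8] (h);
\draw[very thick,blue] (aa) to[bend right=8] (h);
\draw[very thick,red] (h) to[bend left=8] (bb);
\draw[very thick,blue] (h) to[bend right=8] (bb);
\end{tikzpicture}
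\caption{A fan with $m=3$. The second fan of $F$ has the opposite colours.}\label{fig:fan}
\end{figure}

Starting from $F$, replace each double edge by a new copy of $F$, whose terminals are the ends of that double edge. We call the new copy a \emph{child} of the old one. Repeat indefinitely, and let $G_m$ be the graph formed by the single edges of all the copies. It is planar and locally finite, and every hub has degree $m+8$. For a copy $K$ of $F$, let $G(K)$ be the subgraph formed by the single edges of $K$ and of all its descendants.

\begin{lemma}\label{lem:double}
The graph $G_m$ is a double tree.
\end{lemma}

\begin{proof}
Give each double edge of $F$ one edge of each colour. In the first fan, colour the rim and $aa'$ red, and colour $bb'$ and all edges $hq_i$ blue, as in Figure~\ref{fig:fan}. Use the opposite colours in the second fan. Both colours form spanning trees of $F$. Colour every copy of $F$ in this way.

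Each replacement keeps both colours spanning trees. A cycle of $G_m$ is present after finitely many replacements, so it is not monochromatic. Every copy of $F$ has a red rim and a blue rim, and these survive in $G_m$. So the ends of each replaced double edge are joined in $G_m$ by a path of each colour. It follows that both colours are connected and spanning.
\end{proof}

\begin{lemma}\label{lem:hub}
If $G_m$ is coloured blue and red so that both colours are connected and spanning, then the two degrees of some hub differ by at least $m-8$.
\end{lemma}

\begin{proof}
Choose a copy $K$ of $F$ and a red path $P$ in $G(K)$ between the terminals of $K$, with $P$ as short as possible. Such a pair exists, since $G(K)=G_m$ for the first copy.

Let $K'$ be a child of $K$. The graph $G(K')$ contains neither end of $P$, and it meets the rest of $G_m$ only in its two terminals. If $P$ used one of its edges, then a proper subpath of $P$ would join these terminals within $G(K')$, contradicting minimality. So $P$ uses only single edges of $K$, and is therefore the rim of one of the two fans of $K$.

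Consider the child $K_i$ that replaced the double edge $p_iq_i$ of this fan. Exactly three edges leave the vertex set of $G(K_i)$, namely $hq_i$ and the two edges of $P$ at $p_i$. As the blue graph is connected and spanning, $hq_i$ is blue. Thus $h$ has at least $m$ blue edges and at most $8$ red edges.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:infinite}]
Take disjoint copies of $G_1,G_2,\dotsc$, and identify the original terminal $b$ of each with the original terminal $a$ of the next. By Lemma~\ref{lem:double}, this gives a locally finite planar double tree. The identified vertices are cut vertices, so any connected spanning subgraph restricts to a connected spanning subgraph of each $G_m$. Now apply Lemma~\ref{lem:hub}.
\end{proof}

\section{Conclusion}\label{sec:conc}

We have shown that $2k-1$ is the least number of arborescences that guarantees a rooted $k$-colouring with bounded degree differences. We have not found the best bound on these differences. Theorem~\ref{thm:main} gives a quadratic function of $k$, and Theorem~\ref{thm:many} a small power of $k$ under a stronger hypothesis, but we know of no example in which the bound must grow at all.

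\begin{conjecture}
There is an absolute constant $c$ such that, for all $k$, every $(2k-1)$-arborescence has a $c$-balanced rooted $k$-colouring.
\end{conjecture}

A natural first step would be to show that every $t$-arc-strong digraph with all in- and out-degrees equal to $t$ has $\Omega(t)$ arc-disjoint arborescences of bounded out-degree. For undirected graphs, we have not settled the conjecture from~\cite{ipst} that the bound for finite double trees can be lowered to two.

For strong colourings, Section~\ref{sec:lower} and Theorem~\ref{thm:strong} place the threshold between $2k-1$ and $6k-3$.

\begin{question}
What is the least $\lambda$ such that every $\lambda$-arc-strong digraph has a strong $k$-colouring whose degree differences are bounded in terms of $k$?
\end{question}

Finally, two trees are too few both for digraphs and for infinite graphs. For digraphs a third is enough, and the same may be true in the infinite case.

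\begin{question}
Is there a constant $c$ such that every locally finite graph with three edge-disjoint spanning trees splits into two connected spanning subgraphs whose degrees differ by at most $c$ at each vertex?
\end{question}

\end{document}
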